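\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\def\mP{{\mathbb P}}
\def\mQ{{\mathbb Q}}
\def\mR{{\mathbb R}}
\def\mC{{\mathbb C}}
\def\mZ{{\mathbb Z}}
\def\eps{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Real surfaces of general type with $p_g=0$ and $K^2=1,2,3$]
{The real parts of simply connected surfaces of general type with $p_g=0$ and $K^2=1,2,3$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify up to homeomorphism the non-empty real parts of simply connected minimal real surfaces of general type with $p_g=0$ and $K^2=1,2,3$. There are $11$, $11$ and $5$ types, exactly those of real del Pezzo surfaces of the same degree. They are realized by real $\mQ$-Gorenstein smoothings.
\end{abstract}

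\maketitle

A basic problem of real algebraic geometry, which goes back to Hilbert's sixteenth problem, is to list the topological types of the real parts in a given class of complex surfaces. It was solved by Comessatti for rational surfaces, by Kharlamov for K3 surfaces, and by Nikulin and Degtyarev--Kharlamov for Enriques surfaces (see \cite{DIK,Kol}). Far less is known for surfaces of general type, even when $p_g=0$. Kharlamov and Kulikov \cite{KK} studied the real structures on the classical Campedelli surfaces, whose fundamental group is $(\mZ/2\mZ)^3$. Szab\'o \cite{Sz} recently found a real fake quadric, with infinite fundamental group, whose real part is a torus. Simply connected surfaces of general type with $p_g=0$ and $K^2=1,2,3$ were first constructed in \cite{Bar}, \cite{LP} and \cite{PPS} respectively. To our knowledge their real parts have not been classified for any value of $K^2$.

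In this paper we give the classification for these three values. The restrictions follow from classical Smith theory, so the main task is existence. We use the $\mQ$-Gorenstein smoothing method of Lee and Park \cite{LP}. Its topological counterpart, the rational blow-down, was made equivariant for complex conjugation by Finashin \cite{Fin} (see also \cite{MORSU}), and degenerations with a single Wahl singularity are studied in \cite{SU}. The new ingredient is a supply of such degenerations built from very few curves on a del Pezzo surface. In the two principal cases the classes of all these curves are multiples of the canonical class. They are therefore compatible with any action of conjugation on the Picard group, and the real part of the del Pezzo surface passes to the smoothing.

We write $V_k$ for the connected sum of $k$ real projective planes, $T^2$ for the torus, and $jS^2$ for $j$ disjoint spheres. A real surface is called simply connected if its set of complex points is. We prove two theorems.

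\begin{theorem}\label{thm-1}
Let $d\in\{1,2,3\}$. A non-empty closed $2$-manifold is homeomorphic to the real part of a simply connected minimal real surface of general type with $p_g=0$ and $K^2=d$ if and only if it appears in the following list.
\[
\begin{array}{ll}
d=1: & V_9,\ V_7,\ V_5,\ V_3,\ V_1,\ \ V_1\sqcup V_2,\ \ V_3\sqcup S^2,\ \ V_1\sqcup jS^2\ (1\le j\le4);\\[2pt]
d=2: & V_8,\ V_6,\ V_4,\ V_2,\ T^2,\ \ V_1\sqcup V_1,\ \ V_2\sqcup S^2,\ \ jS^2\ (1\le j\le4);\\[2pt]
d=3: & V_7,\ V_5,\ V_3,\ V_1,\ \ V_1\sqcup S^2.
\end{array}
\]
Each type occurs on a surface with ample canonical class.
\end{theorem}

These are the non-empty real parts of del Pezzo surfaces of degree $d$ \cite{Kol}. For $d=1,3$ the real part is never empty, since the Euler number $12-d$ is odd. We do not consider the question, raised in \cite{BSS}, whether it can be empty for $d=2$.

A real variety is \emph{maximal} if its real and complex parts have the same total Betti number modulo $2$. Let $X$ be a maximal surface with $H_1(X;\mZ/2\mZ)=0$. Kharlamov and R\u{a}sdeaconu \cite{KR} proved that its Hilbert square is maximal if and only if $X(\mR)$ is connected. Fu \cite[Theorem 8.1]{Fu} proved that all its Hilbert schemes of points are then maximal, and gave rational and Dolgachev surfaces as examples. The surface of \cite{Sz} is an example of general type. The first entry in each row above gives simply connected ones.

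\begin{theorem}\label{thm-2}
For $d=1,2,3$ there is a simply connected maximal real surface with ample canonical class, $p_g=0$, $K^2=d$ and connected real part. All its Hilbert schemes of points are maximal.
\end{theorem}

\section{The main construction of surfaces with $K^2=1,2,3$}\label{sec-1}

There are four constructions: I and I$'$ for $d=1$, II for $d=2$, and III for $d=3$. Each starts from a smooth real rational surface $Y$ and blows up real points to get a surface $Z$ containing a chain $D=D_1+\dots+D_\ell$ of smooth real rational curves.

\medskip

\emph{Notations.} A curve and its proper transforms have the same name. We say that $D$ has type $[b_1,\dots,b_\ell]$ if $D_i^2=-b_i$. The exceptional curves of $Z\to Y$ which belong to $D$ are called $E_1,E_2,\dots$. The others are $(-1)$-curves and are called $G,G',G''$.

\medskip

\noindent{\bf Main Construction I.} Let $Y\subset\mP(1,1,2,3)$ be a smooth real del Pezzo surface of degree $1$ of the form
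\begin{equation}\label{eq-1}
w^2=z^3+f_2z^2+f_4z+x^4q,\qquad f_2(0,y)=-2y^2,\quad f_4(0,y)=y^4 .
\end{equation}
Here $f_2,f_4,q$ are forms in $x,y$ of degrees $2,4,2$, the roots of $q$ are distinct, and $q(0,1)>0$. The curve $A=\{x=0\}\in|-K_Y|$ is given by $w^2=z(z-y^2)^2$, so it has a node $\nu$ with real branches. The curve $B=\{z=0\}\in|-2K_Y|$ is given by $w^2=x^4q$. It is rational, and its only singular point is a tacnode with real branches at $o=(0:1:0:0)$. The two curves meet only at $o$, where $A$ is transversal to both branches of $B$.

We blow up $o$ (getting $E_1$), then the node of $B$ on $E_1$ (getting $E_2$), and then one of the two points of $B\cap E_2$ (getting $G'$). Next we blow up $\nu$ (getting $E_3$), one of the two points of $A\cap E_3$ (getting $E_4$), then $A\cap E_4$ (getting $E_5$), and finally $A\cap E_5$ (getting $G$). After these $7$ blow-ups we have the chain
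\[
D=(B,E_2,E_1,A,E_3,E_4,E_5)\quad\text{of type}\quad[5,2,2,7,2,2,2].
\]

\medskip

\noindent{\bf Main Construction I$'$.} This one is needed only for $V_1\sqcup V_2$. Consider
\[
w^2=\Phi(x,y,z):=z^3+4(x^2+y^2)(5x^2y^2-z^2)
\]
in $\mP(1,1,2,3)$. The discriminant of $\Phi$ in $z$ is
\[
80\,x^2y^2(x^2+y^2)^2(64x^4-7x^2y^2+64y^4).
\]
The surface is smooth over $x^2+y^2=0$, so its only singular points are the nodes $n_1=(1:0:0:0)$ and $n_2=(0:1:0:0)$. Let $Y$ be its minimal resolution, with $(-2)$-curves $R_1,R_2$. For real $(x:y)$ the roots of $\Phi$ are real and satisfy $z_1\le0\le z_2<z_3$, with $z_1=z_2$ only when $xy=0$. The real points with $z_1\le z\le z_2$ form two spheres joined at $n_1$ and $n_2$. They give a component of $Y(\mR)$ with Euler number $0$.

We have $\Phi(x,y,-2xy)=4x^2y^2(x-y)^2$, so the section $z=-2xy$ is tangent to the branch $z=z_1$ over $(1:1)$. Take a real $t\ne1$ close to $1$, and let $o\in Y$ be the point of this branch over $(1:t)$. Let $q_i(x,y)$ be the quadratic form for which $z=q_i$ passes through $n_i$ and is tangent to the branch at $o$. Then
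\[
\Phi(x,y,q_1)=y^2(y-tx)^2\tau_1,\qquad \Phi(x,y,q_2)=x^2(y-tx)^2\tau_2,
\]
with $\tau_1$ close to $4x^2$ and $\tau_2$ close to $4y^2$. We choose $t$ general. Then $q_1\ne q_2$, because $z_1/xy$ is not constant. Also $\tau_1,\tau_2$ are not squares, because $Y$ has only finitely many $(-1)$-curves.

Thus $\{z=q_i\}$ gives an irreducible rational curve $B_i\sim-2K_Y-R_i$ with $B_i^2=2$. Its only singular point is a node at $o$ with real branches, and it meets $R_i$ in two distinct real points. Since $B_1\cdot B_2=4$, the curves $B_1,B_2$ meet only at $o$, with four distinct tangents.

We blow up $o$ (getting $E_1$), one point of $E_1\cap B_2$ (getting $G$), and one point of $E_1\cap B_1$ (getting $G'$). Then we blow up one point of $R_1\cap B_1$ (getting $E_2$) and the point $E_2\cap B_1$ (getting $G''$). After these $5$ blow-ups we have
\[
D=(E_2,R_1,B_1,E_1,B_2)\quad\text{of type}\quad[2,3,5,3,3].
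\]

\medskip

\noindent{\bf Main Construction II.} For real numbers $\alpha,\beta,\gamma,\eta,\theta,\kappa$ put
\[
k=yz-\gamma x^2,\qquad h=\eta y^2+\theta xy+\kappa x^2,\qquad m=\alpha x+\beta z,
\]
and let $Y\subset\mP(1,1,1,2)$ be the surface
\begin{equation}\label{eq-2}
w(w+z^2+h-k)=z^2k-x^3m .
\end{equation}
Completing the square turns it into the double plane $W^2=F$, where
\begin{equation}\label{eq-3}
F=(z^2+h-k)^2+4z^2k-4x^3m .
\end{equation}
We call the parameters \emph{admissible} if $Y$ is smooth, $\alpha\beta\gamma\eta\neq0$, and the quartic $kh+x^3m$ is irreducible. Then $Y$ is a del Pezzo surface of degree $2$. The map $Y\to\mP^2$ is \'etale at $o=(0:1:0:0)$ and at $p=(0:0:1:0)$. The curves $A=\{w=0\}$ and $B=\{w=k\}$ lie in $|-2K_Y|$ and map isomorphically onto the plane quartics
\[
A:\ yz^3=x^2(\gamma z^2+\beta xz+\alpha x^2),\qquad
B:\ z(yh+\beta x^3)=x^2(\gamma h-\alpha x^2).
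\]
The curve $A$ has a cusp of type $z^3=x^4$ at $o$ and is smooth elsewhere. The curve $B$ has a triple point at $p$, which one blow-up resolves, and is smooth elsewhere. Its tangent at $o$ is $z=0$. The intersection $A\cdot B=8$ consists of $o$ with multiplicity $4$, of $p$ with multiplicity $3$, and of one simple point $p'$, where $k=m=0$.

We blow up $p$ (getting $G'$) and $o$ (getting $E_1$). Now $A$ is smooth and has contact of order $3$ with $E_1$, and $B$ passes through the point of contact transversally to both. We blow up $A\cap E_1$ three times in succession (getting $E_2,E_3,E_4$). Then we blow up $E_3\cap E_4$ (getting $E_5$), $E_5\cap E_4$ (getting $E_6$), and $E_6\cap E_4$ (getting $G$). After these $8$ blow-ups we have
\[
D=(E_1,E_4,A,B,E_2,E_3,E_5,E_6)\quad\text{of type}\quad[4,4,5,3,2,3,2,2].
\]

\medskip

\noindent{\bf Main Construction III.} We specialize \eqref{eq-2} by setting
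\begin{equation}\label{eq-4}
\eta=-\tfrac1{16},\qquad m=-h(1,\mu)(\mu z-\gamma x).
\end{equation}
The real parameters $\gamma,\theta,\kappa,\mu$ are called \emph{admissible} if $Y$ is smooth and $\gamma\mu\, h(1,\mu)\ne0$. With $h'=(h-h(1,\mu)x^2)/(y-\mu x)$ we have
\[
kh+x^3m=(y-\mu x)\bigl(z(h+\mu xh')-\gamma x^2h'\bigr).
\]
The cubic factor is irreducible, because $h+\mu xh'$ and $x^2h'$ are coprime. So $B=L+B'$, where $L$ is a $(-1)$-curve through $p$ and $p'$. The curve $B'$ has $B'^2=3$ and $L\cdot B'=3$, passes through $o$, and has a double point at $p$. Moreover
\begin{equation}\label{eq-5}
256\,F(0,y,1)=(y+4)^2(y^2+24y+16),\qquad \frac{\partial F}{\partial\eta}(0,-4,1)=128 .
\end{equation}
Hence $N=\{x=0\}\in|-K_Y|$ is a rational curve with one node $\nu$. It meets $A\cup B$ only at $o$ and $p$, where it is transversal to all tangents of $A$ and $B$.

We make the same $8$ blow-ups as in II and also blow up $\nu$ (getting $G''$). This gives
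\[
D=(N,E_1,E_4,A,L,B',E_2,E_3,E_5,E_6)\quad\text{of type}\quad[4,4,4,5,2,3,2,3,2,2].
\]

\medskip

In the four cases the continued fraction $[b_1,\dots,b_\ell]$ equals
\[
\frac{17^2}{17\cdot4-1},\qquad\frac{13^2}{13\cdot8-1},\qquad\frac{41^2}{41\cdot11-1},\qquad\frac{97^2}{97\cdot26-1}.
\]
Contracting $D$ therefore gives a normal projective real surface $X_0$ with one Wahl singularity $P$, whose index $n=17,13,41,97$ is an odd prime. In each case $K_Z^2=d-\ell$ and $\sum b_i=3\ell+1$.

\section{Proof of the existence of a real smoothing}\label{sec-2}

In this section we prove the following statement, after three lemmas. We write $\chi$ for the Euler number of a space as well as for the Euler characteristic of a sheaf.

\begin{proposition}\label{pro-1}
In each of the four constructions $X_0$ has a real $\mQ$-Gorenstein smoothing $X$. It is a simply connected surface with ample canonical class, $p_g=0$ and $K^2=d$, and $X(\mR)\neq\emptyset$. Furthermore:
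\begin{enumerate}
\item in I and I$'$, there is a bijection between the components of $X(\mR)$ and of $Y(\mR)$ which preserves Euler numbers;
\item in II, $X(\mR)$ is homeomorphic to $Y(\mR)$;
\item in III, $\chi(X(\mR))=\chi(Y(\mR))+1$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem-1}
The divisor $K_{X_0}$ is ample, $K_{X_0}^2=d$, and $G^2>0$ on $X_0$.
\end{lemma}

\begin{proof}
The pull-back of $K=K_{X_0}$ to $Z$ is $K_Z+\sum(1-\delta_i/n)D_i$, where $\delta_0=\delta_{\ell+1}=n$ and $\delta_{i-1}+\delta_{i+1}=b_i\delta_i$. Let $\Theta\in|-2K_Y|$ be $B$ in I, $B_1+R_1$ in I$'$, and $A$ in II and III. Then $2K$ is linearly equivalent to a combination of $G,G',G''$. The coefficient of each of these curves is twice its coefficient in $K_{Z/Y}$ minus its coefficient in the pull-back of $\Theta$. For instance, the coefficient of $G$ in II is $2\cdot25-44=6$. We obtain the following table, whose last column lists $nK\cdot G$, $nK\cdot G'$, $nK\cdot G''$.
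\[
\begin{array}{c|c|l|l|l}
 & n & \delta_1,\dots,\delta_\ell & 2K & \\ \hline
\mathrm{I} & 17 & 4,3,2,1,5,9,13 & 8G+G' & 3,\ 10\\
\mathrm{I}' & 13 & 8,3,1,2,5 & 2G+G'+G'' & 6,\ 10,\ 4\\
\mathrm{II} & 41 & 11,3,1,2,5,8,19,30 & 6G+G' & 8,\ 116\\
\mathrm{III} & 97 & 26,7,2,1,3,5,12,19,45,71 & 6G+G'+2G'' & 24,\ 348,\ 45
\end{array}
\]
It shows that $K^2=d$ and that $K$ is positive on $G,G',G''$. Every curve on $Y$ meets $\Theta$, except for $R_2$ in I$'$, which meets $B_2$. Hence every curve on $Z$ meets $D$ or one of $G,G',G''$. On $X_0$ the curves $G,G',G''$ all pass through $P$, so any other curve meets their union, and $K$ is positive on it. By Nakai's criterion $K$ is ample.

Let $\lambda_i$ and $\rho_i$ be the absolute values of the determinants of the chains $D_1,\dots,D_{i-1}$ and $D_{i+1},\dots,D_\ell$. The curve $G$ meets $D$ transversally in exactly two points, one on $D_\ell$ and one on $D_i$, where $i=4,4,2,3$ respectively. Therefore on $X_0$
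\[
n^2G^2=-n^2+\lambda_i\rho_i+2\lambda_i+\lambda_\ell .
\]
The triple $(\lambda_i,\rho_i,\lambda_\ell)$ is $(13,4,220)$, $(23,3,64)$, $(4,119,1229)$, $(15,179,6886)$. So $n^2G^2=9,10,32,192$.
\end{proof}

\begin{lemma}\label{lem-2}
The surface $X_0\setminus\{P\}=Z\setminus D$ is simply connected.
\end{lemma}

\begin{proof}
Let $U\subset X_0$ be the image of an open regular neighborhood of $D\cup G$. We first show, by an argument of Nori \cite[\S2]{Nori}, that $\pi_1(U\setminus\{P\})$ maps onto $\Pi=\pi_1(X_0\setminus\{P\})$. Since $G^2>0$, a multiple $|jG|$ embeds a dense Zariski open subset $V\subset X_0\setminus\{P\}$ into a projective space. By the Lefschetz theorem for smooth quasi-projective varieties \cite[II.5.1]{GM}, a general $C\in|jG|$ has the property that $\pi_1(C\cap V)$ maps onto $\pi_1(V)$, and hence onto $\Pi$. A general $C$ close to $jG$ lies in $U$, which gives the surjectivity.

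The fundamental group of the link of $P$ is cyclic of order $n^2$. It is generated by the meridian $\xi$ of $D_1$, and the meridian of $D_j$ is $\xi^{\lambda_j}$ \cite{Mum}. Up to homotopy, $U\setminus\{P\}$ is the link with an annulus from $G$ attached along two meridians. So $\Pi$ is generated by $\xi$ and one more element $\tau$, with
\[
\tau\xi^{\lambda_i}\tau^{-1}=\xi^{-\lambda_\ell}.
\]
The sequences $\lambda_j$ and $\delta_j$ satisfy the same recursion, with $\lambda_0=0$ and $\lambda_1=1$. Hence $\delta_j\equiv\delta_1\lambda_j\pmod n$. The table now shows that $\lambda_i$, $\lambda_\ell$ and $\lambda_i+\lambda_\ell$ are prime to $n$. In particular $\langle\xi\rangle$ is normal in $\Pi$. The quotient is $\pi_1(Z)=1$, so $\Pi=\langle\xi\rangle$ is abelian. The relation then reads $\xi^{\lambda_i+\lambda_\ell}=1$, and so $\xi=1$.
\end{proof}

\begin{lemma}\label{lem-3}
$H^2(Z,T_Z(-\log D))=0$.
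\end{lemma}

\begin{proof}
We begin with I$'$. Let $Y'$ be the blow-up of $Y$ at $o$, and let $\Delta=R_1+B_1+B_2$ on $Y'$. The classes of these three curves are independent and $Y'$ is rational, so the residue sequence gives $H^0(\Omega^1_{Y'}(\log\Delta))=0$. Since $-K_{Y'}$ is effective, Serre duality gives $H^2(T_{Y'}(-\log\Delta))=0$. By the sequence
\[
0\to T(-\log(\Delta+C))\to T(-\log\Delta)\to N_C\to0,
\]
this vanishing persists when we add the $(-1)$-curve $E_1$ to the divisor, and when we remove any component. It also persists when we blow up a node of the divisor and take the reduced total transform, because the logarithmic tangent bundle is then pulled back. These operations lead to $(Z,D)$.

In the other three cases we use Riemann--Roch, which gives
\[
\chi(T_Z(-\log D))=2K_Z^2-10-\sum(1-b_i)=2d-9 .
\]
It is thus enough to prove $h^1(T_Z(-\log D))\le9-2d$. This $H^1$ classifies the deformations of $(Z;D_1,\dots,D_\ell)$ over $R=\mC[\epsilon]/(\epsilon^2)$.

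\medskip

\noindent\emph{Claim: every such deformation is obtained by letting the coefficients of the construction take values in $R$.}

\smallskip

A $(-1)$-curve extends uniquely to a deformation and can be contracted there to a section (cf.\ \cite{Hor}). Hence our deformation is an iterated blow-up of a deformation $Y_R$ of $Y$ along sections. The components of $D$ give relative Cartier divisors at each stage, and these keep their multiplicities along the centers. Since $H^1(Y,-jK_Y)=0$ for $j\ge0$, the scheme $Y_R$ is a hypersurface in the same weighted projective space over $R$, and a deformation of a member of $|-jK_Y|$ is cut out by a form of degree $j$. We keep the same names for the deformed curves and centers.

In I, choose coordinates with $A=\{x=0\}$, $B=\{z=0\}$, and with $Y_R$ given by $w^2=z^3+f_2z^2+f_4z+f_6$. The curve $B$, given by $w^2=f_6$, is double along the section $o\subset A$. So $o$ is given by $x=w=0$, and $x^2\mid f_6$. Its proper transform $w_1^2=f_6/x^2$ is double along a section lying over $o$, so $x^4\mid f_6$. The curve $A$ is double along $\nu$. Hence $z^2+f_2(0,1)z+f_4(0,1)$ is a square, and rescaling $y$ gives \eqref{eq-1}.

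In II and III, choose $w$ so that $A=\{w=0\}$. Then $B=\{w=k\}$ and $Y_R$ is given by $w(w+k'-k)=f$, for some ternary forms $k,k',f$ of degrees $2,2,4$. As plane curves, $A$ and $B$ are $f=0$ and $f-kk'=0$. Choose $x,y,z$ so that $o$ and $p$ lie over $(0:1:0)$ and $(0:0:1)$, and so that the first center on $E_1$ is the direction $z=0$.

The curve $A$ is triple along $o$, and it passes through three successive centers on $E_1$, after which it is disjoint from $E_1$. So its tangent cone is $z^3$, and $f$ is a unit times $yz^3$ plus a form in $x,z$. The curve $B$ passes through $p$, and through $o$ in the direction $z=0$. Since $w$ vanishes to order $3$ along $o$, the form $k$ is a combination of $yz,xz,x^2$, with a unit as coefficient of $yz$. We replace $y$ by a combination of $y$ and $x$, and rescale $y$ and $z$, to get
\[
k=yz-\gamma x^2,\qquad f=z^2k-\varphi(x,z).
\]
Now $f-kk'=k(z^2-k')-\varphi$ vanishes to order $3$ along $p$, where $x$ and $k$ are local coordinates. Setting $k=0$ gives $\varphi=x^3m(x,z)$. Then $z^2-k'$ vanishes to order $2$ along $p$, so $k'=z^2+h(x,y)$. This is \eqref{eq-2}.

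In III there are two more conditions. The curve $N$ passes through $o$ and $p$, so it is $\{x=0\}$. It is double along $\nu$, which forces $\eta=-1/16$ by \eqref{eq-5}. The curve $L\subset B$ maps onto a line through $p$, say $y=\mu x$, on which $kh+x^3m$ vanishes. This gives \eqref{eq-4}.

In these coordinates each center is constant, or is an ordinary node of one of the curves, or is a transversal intersection of two of them. So the coefficients determine all the centers, and the claim follows.

\medskip

Thus $H^1(T_Z(-\log D))$ is a quotient of the tangent space to the space of coefficients, which has dimension $9$, $6$, $4$ in I, II, III. Rescaling $x$ gives a non-zero vector in the kernel. In I the substitution $y\mapsto y+\epsilon x$ gives a second one, and the two are independent, as one sees from the coefficients of $x^4y^2$ and $x^5y$. Hence $h^1\le7,5,3$, as required.
\end{proof}

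\begin{proof}[Proof of Proposition~\ref{pro-1}]
We recall two facts. First, the $\mQ$-Gorenstein deformations of a Wahl singularity of index $n$ are parametrized by a smooth curve germ, and all non-central fibers are smooth. The Milnor fiber is a Stein surface with $b_2=0$ and $\pi_1=\mZ/n\mZ$, and this group is a quotient of the fundamental group of the link \cite{KSB,LW}. Second, the vanishing in Lemma~\ref{lem-3} implies $H^2(T_{X_0})=0$, so there are no local-to-global obstructions to deforming $X_0$ (\cite[\S2]{LP}, \cite[\S3]{HP}).

By Lemma~\ref{lem-1}, $X_0$ is a stable surface and has no vector fields. So it has a universal $\mQ$-Gorenstein deformation. The base is smooth, and the singular fibers lie over a hypersurface. By universality the real structure of $X_0$ extends to the family. The real points of the base form a totally real submanifold of half the real dimension, which is not contained in any complex hypersurface. Hence there are smooth real fibers $X$ arbitrarily close to $X_0$. By Lemma~\ref{lem-1} they have ample canonical class and $K^2=d$. By Lemma~\ref{lem-2} and van Kampen's theorem they are simply connected. Since $\chi(\mathcal O_X)=1$, we get $p_g=0$.

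The surface $X$ is obtained equivariantly from $Z$ by replacing a neighborhood of $D$ with the Milnor fiber. As $n$ is odd, the Milnor fiber is acyclic modulo $2$. By Smith theory so is its real part, which is therefore a disk. On the other hand, the circles $D_i(\mR)$ form a connected chain in one component $M$ of $Z(\mR)$. Their intersection matrix modulo $2$ is that of $D$, and so is non-degenerate. A regular neighborhood of the chain in $M$ thus has a single boundary circle and Euler number $1-\ell$. We conclude that $X(\mR)$ is $Z(\mR)$ with this neighborhood replaced by a disk. This raises $\chi(M)$ by $\ell$ and leaves the other components unchanged.

Each real blow-up lowers the Euler number by $1$. In III there are $\ell-1$ blow-ups, which proves (3). In I, I$'$ and II there are $\ell$ blow-ups. All the exceptional circles then lie in $M$, since each of them meets $D(\mR)$. This proves (1), and the same statement in II.

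Finally, in II the curves $A$ and $B$ belong to $|-2K_Y|$, so their real parts vanish in $H_1(Y(\mR);\mZ/2\mZ)$. Hence the $8$ independent classes $[D_i(\mR)]$ lie in the span of the $8$ exceptional circles, and the two spans in $H_1(M;\mZ/2\mZ)$ coincide. Their orthogonal complements are the first homology groups of the corresponding components of $X(\mR)$ and $Y(\mR)$. These components thus have isometric intersection forms modulo $2$, and so they are homeomorphic.
\end{proof}

\section{Proof of the restrictions on the real part}\label{sec-3}

Here we prove the `only if' part of Theorem~\ref{thm-1}, under a weaker hypothesis. The tools are the standard ones for real K3 surfaces and are explained in \cite{DIK}.

\begin{proposition}\label{pro-2}
Let $X$ be a minimal real surface of general type with $p_g=0$, $K^2=d\le3$, $H_1(X;\mZ/2\mZ)=0$ and $X(\mR)\ne\emptyset$. Then $X(\mR)$ is in the list of Theorem~\ref{thm-1}.
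\end{proposition}

\begin{proof}
Let $\sigma$ be the conjugation and let $\Lambda=H^2(X;\mZ)/\mathrm{torsion}$, a unimodular lattice of signature $(1,9-d)$. Since $\sigma^*K=-K$, the invariant sublattice $\Lambda^\sigma$ is negative definite. Let $r\le9-d$ be its rank and $2^a$ the order of its discriminant group. Then $a$ is the rank of $1+\sigma^*$ on $\Lambda/2\Lambda$.

Add to $\Lambda$ orthogonal vectors $e_1,\dots,e_{d-1}$ of square $-1$, on which $\sigma^*$ acts as $-1$. The vector $K+\sum e_i$ is characteristic and has square $1$, so its orthogonal complement is the lattice $\mathsf E_8$. Thus $\Lambda^\sigma$ is the fixed lattice of an isometry of $\mathsf E_8$ of order at most $2$. There are ten conjugacy classes of these \cite{Wall}, with fixed lattices $j\mathsf A_1$ $(0\le j\le4)$, $\mathsf D_4$, $\mathsf D_4+\mathsf A_1$, $\mathsf D_6$, $\mathsf E_7$ and $\mathsf E_8$.

Let $b_0,b_1$ be the Betti numbers of $X(\mR)$ modulo $2$. The Lefschetz formula gives $2b_0-b_1=2r+d-8$. A real surface with $H_1(X;\mZ/2\mZ)=0$ and with real points is Galois maximal \cite{Kra}. This means that $2b_0+b_1$ is the dimension of $\ker(1+\sigma^*)/\mathrm{im}(1+\sigma^*)$ on $H^*(X;\mZ/2\mZ)$, which is $12-d-2a$. The possibilities are therefore
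\[
\begin{array}{c|c|c|c|c|c|c}
(r,a) & (j,j),\ 0\le j\le4 & (4,2) & (5,3) & (6,2) & (7,1) & (8,0)\\ \hline
b_0 & 1 & 2 & 2 & 3 & 4 & 5\\
b_1 & 10-d-2j & 4-d & 2-d & 2-d & 2-d & 2-d
\end{array}
\]

An orientable component $M$ of $X(\mR)$ defines a class in $\Lambda^\sigma$ of square $-\chi(M)$. So $M$ is a sphere or a torus, and the class of a torus vanishes in $H_2(X;\mZ/2\mZ)$.

We show that in the latter case $M=X(\mR)$. Put $\mathcal H_i=H_i(X/\sigma,X(\mR))$, with coefficients $\mZ/2\mZ$. The Smith sequence reads
\[
\mathcal H_4\to\mathcal H_3\to H_3(X)=0\to\mathcal H_3\to\mathcal H_2\oplus H_2(X(\mR))\to H_2(X),
\]
where the map $\mathcal H_3\to H_2(X(\mR))$ is the boundary map $\partial$. As $\mathcal H_4=\mZ/2\mZ$, the group $\mathcal H_3$ has at most two elements. The image of $\partial$ contains $[M]$ by exactness. It also contains $[X(\mR)]$, because the branch locus of the double cover $X\to X/\sigma$ bounds modulo $2$. So $M=X(\mR)$.

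The surfaces allowed by the table, by $r\le9-d$ and $b_1\ge0$, and by these conditions on orientable components are exactly those listed in Theorem~\ref{thm-1}.
\end{proof}

\section{Real surfaces with $K^2=1$}\label{sec-4}

We now realize the eleven types with $d=1$. The only type in the list having a component of Euler number $0$ is $V_1\sqcup V_2$. By Propositions~\ref{pro-1} and~\ref{pro-2}, Construction I$'$ realizes it. The types with $\chi\ne1$ are determined by $\chi$, and the two remaining ones are $V_3\sqcup S^2$ and $V_1$. So the next proposition completes the case $d=1$.

\begin{proposition}\label{pro-3}
In Construction I, $\chi(Y(\mR))$ takes every odd value from $-7$ to $9$. The value $1$ occurs with a spherical component, and also with $Y(\mR)$ connected.
\end{proposition}

\begin{proof}
In the chart $x=1$ we take
\[
w^2=z\bigl((z-g)^2-e\bigr)+\eps q ,
\]
where $g,q$ are monic quadratic polynomials in $y$, $e$ is a cubic polynomial, and $\eps>0$ is small. This has the form \eqref{eq-1}. Put $f=g^2-e$, and assume that $efq$ has no multiple root. The discriminant of the right-hand side in $z$ is
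\[
4ef^2+32\eps g^3q-36\eps gfq-27\eps^2q^2 .
\]
It has a simple root at infinity and one near each root of $e$. Near a root of $f$ its leading terms are $4g^2(f^2+8\eps gq)$. So it has two simple roots there, which are real exactly when $gq<0$. Since all twelve roots are simple, $Y$ is smooth and the singular members of $|-K_Y|$ are nodal.

We compute $\chi(Y(\mR))$ from this pencil. Its base point contributes $1$, a real member with a solitary node contributes $1$, and a member with two real branches at its node contributes $-1$. The member $A$ contributes $-1$. Near a real root of $e$ the singular member is close to $w^2=z(z-g)^2$ and contributes $-\sgn g$. Near a real root of $f$ each real singular member is close to $w^2=z^2(z-2g)$ and contributes $\sgn g$. Summing over real roots, we get
\[
\chi(Y(\mR))=-\sum_{e=0}\sgn g+\sum_{f=0}(\sgn g-\sgn q).
\]
In the three examples below $f$ has four real roots. We can choose $q$ negative at exactly $j$ of them, for any $j=0,\dots,4$.

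(a) Let $g=y^2-1$ and $e=(y^2-4)(y-3)/100$. Then $g>0$ at the three roots of $e$. The roots of $f$ are separated by $-2,-1,0,1,2$, and $g$ has signs $+,-,-,+$ at them. So $\chi=2j-7$.

(b) Let $g=y^2+35y+24$ and $e=100y(y+5)^2+1$. Then
\[
f=(y-1)(y-4)(y-9)(y-16)-1 .
\]
Its roots are separated by $0,2,6,10,17$, and $g>0$ at all of them. The polynomial $e$ has two roots in $(-6,-4)$, where $g<0$, and one in $(-\frac1{100},0)$, where $g>0$. So $\chi=2j+1$. Over the interval between the first two roots of $e$, the inequality $(z-g)^2\le e$ defines a disk in the half-plane $z<0$. It gives a spherical component of $Y(\mR)$. For $j=0$ we thus have $\chi=1$ with a sphere.

(c) Keep $g$ as in (b), and let $e=100y(y+5)^2-1$ and $j=1$. The roots of $f$ are located as before, and $e$ has a single real root, which is positive. So $\chi=1$. Suppose that $Y(\mR)$ has a component missing the base point. Its image in $\mR\mP^1$ avoids the values $y\ll0$, where the discriminant is negative and the real member of the pencil is connected. The image is therefore an arc, and its ends correspond to solitary nodes. There are only two solitary nodes, both near the root of $f$ at which $q<0$. On the short interval between them the discriminant is again negative, a contradiction. Hence $Y(\mR)$ is connected.
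\end{proof}

\section{Real surfaces with $K^2=2$ and $K^2=3$}\label{sec-5}

Let $F$ be the quartic \eqref{eq-3}, and let $\Omega_\pm=\{\pm F\ge0\}\subset\mR\mP^2$. If $F=0$ has no real singular point, then $Y(\mR)$ consists of two copies of $\Omega_+$ glued along the boundary, and
\[
\chi(Y(\mR))=2-2\chi(\Omega_-).
\]
These spaces are then unchanged by small perturbations of the parameters. In both II and III admissibility is a Zariski open condition. The next proof produces smooth surfaces $Y$ satisfying \eqref{eq-4}, and the other requirements clearly hold for general parameters. So the admissible parameters are dense, and it suffices to exhibit quartics without real singular points, whether admissible or not.

\begin{proposition}\label{pro-4}
In Construction III, $\chi(\Omega_-)$ takes each of the values $0,1,2,3,4$. The value $0$ occurs with $\Omega_-$ an annulus.
\end{proposition}

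\begin{proof}
Let $\gamma=\pm1$, fix $s>0$, and use the coordinates $u=x-\gamma sz$, $v=(y-2sx)/4$ and $z$. Take $h=-v^2+t^2x^2/16$ and $\mu=2s+t$. Then $h(1,\mu)=0$, so $m=0$. For $t=0$ the quartic is a product of two conics:
\begin{align*}
F&=\bigl(k+(z+v)^2\bigr)\bigl(k+(z-v)^2\bigr)\\
 &=\bigl(v^2+6vz+z^2+\gamma(s^2z^2-u^2)\bigr)\bigl((v+z)^2+\gamma(s^2z^2-u^2)\bigr).
\end{align*}

For $\gamma=-1$ and $s=1/2$ the conics are the nested circles $(v+3)^2+u^2=33/4$ and $(v+1)^2+u^2=1/4$. Then $\Omega_-$ is an annulus.

Now let $\gamma=1$ and $s\in\{1,3\}$. The conics meet transversally in four real points, two on $v=0$ and two on $z=0$, and $x\ne0$ at each of them. The set $\Omega_-$ consists of the points where $u^2$ lies between the values of the forms
\[
v^2+6vz+(1+s^2)z^2\qquad\text{and}\qquad(v+z)^2+s^2z^2 .
\]
We project it to the circle with coordinate $(v:z)$, counting a point as a segment. For $s=3$ both forms are definite, every fiber consists of two segments, and $\chi(\Omega_-)=0$. For $s=1$ the first form is indefinite. The fiber is one segment over a closed arc and two segments elsewhere, so $\chi(\Omega_-)=-1$.

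A perturbation which makes $F$ positive at a node raises $\chi(\Omega_-)$ by $1$, and one which makes it negative leaves $\chi(\Omega_-)$ unchanged. First take $t\neq0$ small. At the nodes on $v=0$ we have $h=0$ and $k=-z^2$, so $\partial F/\partial(t^2)=x^2z^2/4>0$ there. The nodes on $z=0$ persist, by \eqref{eq-3}. Next keep $h$ fixed and move $\mu$ slightly, so that $h(1,\mu)$ takes either sign. At the two remaining nodes $F$ changes by $-4h(1,\mu)x^4$. All four nodes are now smoothed, so $Y$ is smooth, and $\chi(\Omega_-)$ has risen by $2$ or by $4$. This gives the values $2,4$ for $s=3$ and $1,3$ for $s=1$.
\end{proof}

By Proposition~\ref{pro-1}(3) we get surfaces with $K^2=3$ and
\[
\chi(X(\mR))=3-2\chi(\Omega_-)=3,\ 1,\ -1,\ -3,\ -5 .
\]
By Proposition~\ref{pro-2} their real parts are $V_1\sqcup S^2$, $V_1$, $V_3$, $V_5$, $V_7$. This settles $d=3$.

\begin{proposition}\label{pro-5}
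Construction II realizes all eleven types with $d=2$.
\end{proposition}

\begin{proof}
Recall that $X(\mR)$ is homeomorphic to $Y(\mR)$. The quartics of Proposition~\ref{pro-4} belong to the family \eqref{eq-3}, so we may perturb them to be admissible for II. Those with $\chi(\Omega_-)=4,3,2$ give $V_8,V_6,V_4$, by Proposition~\ref{pro-2}. When $\Omega_-$ is an annulus, $\Omega_+$ is the union of a M\"obius band and a disk, which gives $V_2\sqcup S^2$.

For the other seven types we put $\theta=\beta=0$. Then
\[
F=F_0(y,z)+x^2F_2(y,z)+cx^4,\qquad F_0=(z^2-yz+\eta y^2)^2+4yz^3,
\]
where $F_2=2(\kappa+\gamma)(z^2-yz+\eta y^2)-4\gamma z^2$ and $c=(\kappa+\gamma)^2-4\alpha$. So $c$ is arbitrary, and $F_2$ is an arbitrary combination of $z^2$ and $(y-y_*z)^2$, with $y_*=1/(2\eta)$.

For $\eta=1$ the form $F_0$ is positive definite. Take $\eta_-<-1/16<\eta_+$, both very close to $-1/16$, so that $y_*$ is close to $-8$. By \eqref{eq-5}, for $\eta=\eta_+$ the polynomial $F_0(y,1)$ has four simple real roots $y_1<y_2<y_3<y_4$. Here $y_2,y_3$ are close to $-4$, while $y_1,y_4$ are close to $-12\mp8\sqrt2$, that is, to $-23.3$ and $-0.7$. For $\eta=\eta_-$ only $y_1$ and $y_4$ are real. With $\eps>0$ sufficiently small we have the following table.
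\[
\begin{array}{c|c|c|l|l}
\eta & F_2 & c & \Omega_+ & Y(\mR)\\ \hline
1 & 0 & 1 & \mR\mP^2 & V_1\sqcup V_1\\
1 & 0 & -1 & \text{M\"obius band} & V_2\\
\eta_- & 0 & -1 & \text{one disk} & S^2\\
\eta_+ & 0 & -1 & \text{two disks} & 2S^2\\
\eta_- & z^2-(y-y_*z)^2 & -\eps & \text{three disks} & 3S^2\\
\eta_+ & z^2-(y-y_*z)^2 & -\eps & \text{four disks} & 4S^2\\
\eta_+ & 100z^2-(y-y_*z)^2 & -\eps & \text{annulus} & T^2
\end{array}
\]
The first four rows are immediate. In the last three, $F_2^2+4\eps F_0$ has exactly two real roots, which are simple and close to those of $F_2$. Since the real roots of $F_0$ are also simple, the curve $F=0$ has no real singular point. We project $\Omega_+$ to the circle with coordinate $(y:z)$. The fiber is one segment where $F_0\ge0$. It is two segments where $F_0<0$, $F_2>0$ and $F_2^2+4\eps F_0\ge0$. Elsewhere it is empty.

In the fifth and sixth rows we get one disk over each arc on which $F_0\ge0$, and two more disks over an interval close to $[-9,-7]$. In the last row the fiber is one segment over $[y_2,y_3]$ and over the closed arc from $y_4$ through infinity to $y_1$. It is two segments over $(y_3,y_4)$ and over $[y_0,y_2)$, with $y_0$ close to $-18$, and it is empty over $(y_1,y_0)$. Thus $\Omega_+$ is connected, has Euler number $0$, and misses a line. So it is an annulus.
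\end{proof}

This completes the proof of Theorem~\ref{thm-1}. The surfaces with real part $V_{10-d}$ are maximal, since both total Betti numbers equal $12-d$. Together with the theorem of Fu recalled in the introduction, this proves Theorem~\ref{thm-2}.

\begin{thebibliography}{99}

\bibitem{Bar} R. Barlow, {\it A simply connected surface of general type with $p_g=0$}, Invent. Math. {\bf 79} (1985), 293--301.

\bibitem{BSS} R. \.{I}. Baykur, A. I. Stipsicz and Z. Szab\'o, {\it Irreducible exotic $\mathbb{CP}^2\#7\overline{\mathbb{CP}}{}^2$'s with free involutions}, arXiv:2609.26450.

\bibitem{DIK} A. Degtyarev, I. Itenberg and V. Kharlamov, Real Enriques surfaces. Lecture Notes in Math. 1746, Springer, Berlin, 2000.

\bibitem{Fin} S. Finashin, {\it Exotic embeddings of $\#6\mathbb{RP}^2$ in the $4$-sphere}, Proceedings of G\"okova Geometry-Topology Conference 2008, 151--169.

\bibitem{Fu} L. Fu, {\it Maximal real varieties from moduli constructions}, arXiv:2303.03368.

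\bibitem{GM} M. Goresky and R. MacPherson, Stratified Morse theory. Springer, Berlin, 1988.

\bibitem{HP} P. Hacking and Yu. Prokhorov, {\it Smoothable del Pezzo surfaces with quotient singularities}, Compos. Math. {\bf 146} (2010), 169--192.

\bibitem{Hor} E. Horikawa, {\it On deformations of holomorphic maps III}, Math. Ann. {\bf 222} (1976), 275--282.

\bibitem{KK} V. Kharlamov and Vik. Kulikov, {\it Surfaces with DIF$\ne$DEF real structures}, arXiv:math/0507059.

\bibitem{KR} V. Kharlamov and R. R\u{a}sdeaconu, {\it On the maximality problem for the Hilbert square of real surfaces}, Selecta Math. (N.S.) {\bf 31} (2025), Paper No. 104.

\bibitem{Kol} J. Koll\'ar, {\it Real algebraic surfaces}, arXiv:alg-geom/9712003.

\bibitem{KSB} J. Koll\'ar and N. I. Shepherd-Barron, {\it Threefolds and deformations of surface singularities}, Invent. Math. {\bf 91} (1988), 299--338.

\bibitem{Kra} V. A. Krasnov, {\it Harnack--Thom inequalities for mappings of real algebraic varieties}, Math. USSR-Izv. {\bf 22} (1984), 247--275.

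\bibitem{LP} Y. Lee and J. Park, {\it A simply connected surface of general type with $p_g=0$ and $K^2=2$}, Invent. Math. {\bf 170} (2007), 483--505.

\bibitem{LW} E. Looijenga and J. Wahl, {\it Quadratic functions and smoothing surface singularities}, Topology {\bf 25} (1986), 261--291.

\bibitem{MORSU} G. Mati\'c, F. \"Ozt\"urk, J. Reyes, A. I. Stipsicz and G. Urz\'ua, {\it An exotic $5\mathbb{RP}^2$ in the $4$-sphere}, arXiv:2312.03617.

\bibitem{Mum} D. Mumford, {\it The topology of normal singularities of an algebraic surface and a criterion for simplicity}, Publ. Math. IH\'ES {\bf 9} (1961), 5--22.

\bibitem{Nori} M. V. Nori, {\it Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. {\bf 16} (1983), 305--344.

\bibitem{PPS} H. Park, J. Park and D. Shin, {\it A simply connected surface of general type with $p_g=0$ and $K^2=3$}, Geom. Topol. {\bf 13} (2009), 743--767.

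\bibitem{SU} A. Stern and G. Urz\'ua, {\it KSBA surfaces with elliptic quotient singularities, $\pi_1=1$, $p_g=0$, and $K^2=1,2$}, arXiv:1409.4985.

\bibitem{Sz} Z. Szab\'o, {\it Simply connected quotients of fake quadrics}, arXiv:2611.09603.

\bibitem{Wall} C. T. C. Wall, {\it Real forms of smooth del Pezzo surfaces}, J. Reine Angew. Math. {\bf 375/376} (1987), 47--66.

\end{thebibliography}
\end{document}
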